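# Sharp asymptotics for the index of Simon's congruence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C_k(n)$ be the number of classes of words over $k$ letters when words with the same subwords of length at most $n$ are identified. Karandikar, Kufleitner and Schnoebelen proved that $\ln C_k(n)=\Theta(n^{k-1}\ln n)$ for fixed $k$. We show that the leading constant is $(k-1)^{-(k-1)}$, and we determine $\ln C_k(n)$ up to an additive error $o(n^{k-2}\ln n)$. For three letters we obtain an asymptotic formula for $C_3(n)$ itself. We also find the leading constant when $n$ is even and fixed and $k\to\infty$, and we give an estimate that is uniform in both parameters.

## 1. Introduction

Write $u\preceq w$ if $u$ is a subword (subsequence) of $w$. Simon's congruence $u\sim_n v$ holds when $u$ and $v$ have the same subwords of length at most $n$ [9]. Let $C_k(n)$ be its index over a $k$-letter alphabet, and put
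$$H_k(n)=\ln C_k(n).$$
For $n\le 0$ all words are $\sim_n$-equivalent, so $C_k(n)=1$. Sakarovitch and Simon [8] asked for an evaluation of $C_k(n)$.

### Previous results

Karandikar, Kufleitner and Schnoebelen [5] proved that, for $k,n>1$,
$$\Big(\frac nk\Big)^{k-1}\ln\frac nk<H_k(n)<k\log_2k\,\Big(\frac{n+2k-3}{k-1}\Big)^{k-1}\ln n .$$
As $n\to\infty$, the two sides differ by a factor of order $k\log k$. To my knowledge these are the best published bounds for every fixed $k\ge3$. For $k=2$, Fleischmann, Höfer, Huch and Nowotka [3] computed the index exactly. They also began a structural study of the ternary case.

For fixed $n$, Kátai-Urbán, Pach, Pluhár, Pongrácz and Szabó [6] proved that $H_k(n)$ is $\Theta(k^{(n+1)/2})$ for odd $n$ and $\Theta(k^{n/2}\ln k)$ for even $n$. (Where [5] quotes this result, the exponent $n$ of $k$ should read $\lceil n/2\rceil$.)

### New results

For an integer $d\ge1$ and a real $x\ge\frac12$, define
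$$\Phi_d(x)=\max\{\,p^d\ln(2q)\ :\ p\ge0,\ q\ge\tfrac12,\ dp+q=x\,\}.$$
Explicitly, $\Phi_d(x)=\lambda\big(\frac{\lambda x}{d\lambda+1}\big)^d$, where $\lambda\ge 0$ solves $(d\lambda+1)e^\lambda=2x$.

**Theorem A.** *For all $k\ge2$ and $n\ge1$,*
$$\Phi_{k-1}(n)\le H_k(n)\le\Phi_{k-1}(n+2k+1).$$
*Hence $H_k(n)=(1+o(1))\big(\frac n{k-1}\big)^{k-1}\ln\frac nk$ whenever $n\to\infty$ and $k=o(\sqrt n)$. For fixed $k$,*
$$H_k(n)=\Big(\frac n{k-1}\Big)^{k-1}\Big(\ln n-\ln\ln n+\ln\frac{2}{e(k-1)}+o(1)\Big).$$

The main result identifies the exact shift in the argument of $\Phi_{k-1}$.

**Theorem B.** *Fix $k\ge2$ and let*
$$\sigma_k=k+\sum_{j=2}^{k-3}\Big(1-\frac1j\Big)^j ,$$
*where the sum is empty for $k\le4$. Then $H_k(n)=\Phi_{k-1}(n+\sigma_k+o(1))$ as $n\to\infty$. Equivalently,*
$$H_k(n)=\Phi_{k-1}(n)+(\sigma_k+o(1))\Big(\frac n{k-1}\Big)^{k-2}\ln n .$$
*Moreover,*
$$C_3(n)=(1+o(1))\sum_{m=0}^{n-1}\big(3\,C_2(n-m)\big)^{m+1}.$$

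This is precise enough to compare consecutive values. It gives
$$\ln\frac{C_k(n+1)}{C_k(n)}=(1+o(1))\Big(\frac n{k-1}\Big)^{k-2}\ln n .$$

The next two theorems cover large alphabets.

**Theorem C.** *For fixed $h\ge1$ and $k\to\infty$,*
$$H_k(2h)=\frac{2}{h!}\,k^h\big(\ln k+O(\ln\ln k)\big).$$

**Theorem D.** *There is an absolute constant $K$ with the following property. Let $k\ge2$, $n\ge1$, $h=\lceil n/2\rceil$ and $\nu=\min(k-1,h)$. Put $\Lambda=1$ if $n$ is odd and $h<k$, and $\Lambda=\ln(n+k)$ otherwise. Then*
$$\Big(\frac{n+k}{K\nu}\Big)^\nu\Lambda\le H_k(n)\le\Big(\frac{K(n+k)}{\nu}\Big)^\nu\Lambda .$$

Theorem A comes from a sharp solution of the two recurrences in [5]. Those recurrences do not suffice for Theorem B, because they only place the shift caused by each additional letter between $1$ and $2$. The true increment $\sigma_k-\sigma_{k-1}$ tends to $1+1/e$. We obtain it from two new recurrences, Propositions 6 and 7, which count the information stored where the left-to-right and right-to-left greedy factorizations of a word overlap.

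All proofs are self-contained. The symbol $\sim$ without a subscript denotes asymptotic equivalence.

## 2. The functions $\Phi_d$

**Lemma 1.** *Let $(d\lambda+1)e^\lambda=2x$ with $\lambda\ge0$, and put $q=e^\lambda/2$ and $p=p_d(x)=q\lambda$.*

(a) *The pair $(p,q)$ attains the maximum defining $\Phi_d(x)$. Both $p$ and $\lambda$ increase with $x$, and*
$$\Phi_d(x)=p^d\lambda,\qquad \Phi_d'(x)=p^{d-1}\lambda.$$

(b) *We have $\Phi_{d+1}(x)=\max_{0\le s\le x-1/2}s\,\Phi_d(x-s)$. The maximum is attained at $s=p_{d+1}(x)$.*

(c) *If $x\ge2d+2$, then $\Phi_d'(x)\ge\frac65\,2^{d-1}$.*

(d) *As $y=x/d\to\infty$, uniformly in $d$,*
$$p\sim y,\qquad \lambda\sim\ln y,\qquad \Phi_d'(x)\sim y^{d-1}\ln y,\qquad \Phi_d(x)=y^d\Big(\ln\frac{2y}{e\ln y}+o(1)\Big).$$

*Proof.* (a) Along the line $dp+q=x$, the derivative of $p^d\ln 2q$ with respect to $q$ is $p^{d-1}(p/q-\ln2q)$. The second factor is decreasing and vanishes at the stated point. As functions of $\lambda$, the quantities $x$ and $p^d\lambda$ have derivatives $q(d\lambda+d+1)$ and $p^d(d\lambda+d+1)$. The second divided by the first is $p^{d-1}\lambda$.

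(b) This follows from the arithmetic–geometric mean inequality.

(c) If $p<2$, then $q>2$ and so $p=q\ln 2q>2$, a contradiction. Thus $p\ge2$. Then $\lambda e^\lambda=2p\ge4$, which gives $\lambda>6/5$.

(d) From $(\lambda+1/d)e^\lambda=2y$ we get $\lambda=\ln(2y/\ln y)+o(1)$. Also $p=y/(1+\frac1{d\lambda})$, so $p^d=y^d(1-1/\lambda+O(\lambda^{-2}))$. Now apply (a). ∎

We also use the trivial bound $\Phi_d(x)\le(x/d)^d\ln2x$. Put $\Delta_d(x)=(x/d)^{d-1}\ln x$. By (d), for fixed $d$ and bounded $s$,
$$\Phi_d(x+s)=\Phi_d(x)+(s+o(1))\Delta_d(x)\qquad(x\to\infty).\tag{1}$$

## 3. Factorizations of words

The tools in this section are known in essence. We prove them in the forms we need. The first is a version of [9, Lemma 4] and [5, Lemma 4.1].

**Lemma 2.** *Let $i,j\ge0$ and $g\sim_s g'$. Suppose that $ua\sim_i u$ and $av\sim_j v$ for every letter $a$ of $gg'$. Then $ugv\sim_{i+s+j}ug'v$.*

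*Proof.* Let $z\preceq ugv$ with $|z|\le i+s+j$. Write $z=z_1z_2z_3$, where $z_1$ is the longest prefix of $z$ that embeds in $u$, and $z_3$ is the longest suffix of the remainder that embeds in $v$. Then $z_2\preceq g$.

Suppose $z_2$ is nonempty, with first letter $a$. Then $z_1a$ embeds in $ua$ but not in $u$, so $|z_1|\ge i$. Likewise $|z_3|\ge j$. Hence $|z_2|\le s$ and $z_2\preceq g'$. The last relation also holds if $z_2$ is empty. Thus $z\preceq ug'v$, and the converse is symmetric. ∎

Fix an alphabet $A$ with $k\ge2$ letters. A word is *rich* if it contains every letter of $A$, and *poor* otherwise. An *arch* is a rich word whose last letter occurs in it only once [4]. A *co-arch* is the reversal of an arch. The *richness* $\iota_A(w)$ is the largest $m$ such that every word of $A^m$ embeds in $w$. We use the same notions relative to subalphabets.

Every word is a product of some number $m$ of arches followed by a poor remainder, and its richness is then $m$. Indeed, every word of length $m$ embeds, whereas the last letters of the arches followed by a letter missing from the remainder do not.

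Clearly $\iota_A(uv)\ge\iota_A(u)+\iota_A(v)$. Also, $\iota_A(u)\ge i$ implies $ua\sim_i u\sim_i au$ for all $a\in A$. Lemma 2 therefore gives the following fact and its mirror image, for any nonempty $B\subseteq A$:
$$\iota_A(u)\ge i,\quad g\in B^*,\quad \iota_B(g)\ge r,\quad a\in B\quad\Longrightarrow\quad uga\sim_{i+r}ug.\tag{2}$$

The value $\min(\iota_A(w),n)$ depends only on the $\sim_n$-class of $w$. For $0\le m\le n$, let $C_k(n;m)$ be the number of classes on which it equals $m$. Then $C_k(n)=\sum_mC_k(n;m)$ and $C_k(n;n)=1$.

**Lemma 3** (the recurrences of [5]). *For $0\le m\le n$ and $t=n-m$,*
$$C_k(n)\ge C_{k-1}(t)^{m+1},\tag{3}$$
$$C_k(n;m)\le\big(kC_{k-1}(t+1)\big)^m\cdot kC_{k-1}(t).\tag{4}$$

*Proof.* If $x_0,\dots,x_m$ avoid the letter $a$, then $z\preceq x_i$ exactly when $a^iza^{m-i}\preceq x_0ax_1\cdots ax_m$. This gives (3).

For (4) we may assume $m<n$. Write $w=x_1a_1\cdots x_ma_my$, with each $x_ia_i$ an arch and $y$ poor. Record each $a_i$, the $\sim_{t+1}$-class of each $x_i$, a letter missing from $y$, and the $\sim_t$-class of $y$. Two words with the same record are $\sim_n$-equivalent: replace the factors one at a time using Lemma 2, noting that arches remain arches. ∎

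Following [2, 3], an *$\alpha\beta$-factorization* is a factorization
$$w=\alpha_0\beta_1\alpha_1\cdots\beta_m\alpha_m$$
in which each $\alpha_i$ is poor, each $\alpha_{i-1}\beta_i$ is an arch, and each $\beta_i\alpha_i$ is a co-arch. Such a word has richness $m$.

Let $b_i$ and $c_i$ be the first and last letters of $\beta_i$. Then $\alpha_{i-1}$ avoids $c_i$, and $\alpha_i$ avoids $b_i$. If $b_i\ne c_i$, then $\beta_i=b_i\gamma_ic_i$ with a *core* $\gamma_i$ over $A\setminus\{b_i,c_i\}$. If $b_i=c_i$, then $\beta_i$ is a single letter and we let $\gamma_i$ be empty.

**Lemma 4** (see [3]). *Every word has an $\alpha\beta$-factorization. If $w\sim_nw'$ have richness $m<n$, then their factorizations satisfy $\alpha_i\sim_{n-m}\alpha_i'$ for all $i$.*

*Proof.* Let $m=\iota_A(w)$. For $0\le i\le m$, let $P_i$ be the cut in $w$ after the shortest prefix of richness $i$. Let $Q_i$ be the cut before the shortest suffix of richness $m-i$. Consecutive cuts $P_i$ delimit arches, and consecutive cuts $Q_i$ delimit co-arches.

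We have $P_i\le Q_i$, since $m-i$ arches follow $P_i$. Since $\iota_A(w)<m+1$, the factor between $P_i$ and $Q_i$ is poor, and $Q_i<P_{i+1}$ for $i<m$. These cuts give the factorization.

Now let $z\preceq\alpha_i'$ with $|z|\le n-m$. Consider
$$Z=c_1\cdots c_i\,z\,b_{i+1}\cdots b_m,$$
where the letters $b_j,c_j$ are taken from $w$. In $w'$, the factor $\alpha_i'$ is preceded by $i$ arches and followed by $m-i$ co-arches. So $Z\preceq w'$, and hence $Z\preceq w$.

In $w$, the leftmost embedding of $c_1\cdots c_i$ ends just before $\alpha_i$, and the rightmost embedding of $b_{i+1}\cdots b_m$ starts just after $\alpha_i$. Thus $z\preceq\alpha_i$. The converse is symmetric. ∎

The next lemma uses the description of binary words in [3].

**Lemma 5.** *For $0\le m<n$ and $t=n-m$,*
$$(2t+1)^{m+1}\le C_2(n;m)\le\big((2t+1)^2+3\big)^{(m+1)/2}.$$

*Proof.* Poor words over $\{a,b\}$ form $2t+1$ classes modulo $\sim_t$, represented by the empty word and by $a^j,b^j$ for $1\le j\le t$. Up to exchanging $a$ and $b$, the admissible choices of $\beta_i$ are as follows.

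- If $\alpha_{i-1},\alpha_i\in a^+$, then $\beta_i=b$.
- If $\alpha_{i-1}\in a^*$ and $\alpha_i\in b^*$ are not both empty, then $\beta_i=ab$.
- If both are empty, then $\beta_i\in\{ab,ba\}$.

Thus every sequence of poor words $\alpha_0,\dots,\alpha_m$ occurs, and Lemma 4 gives the lower bound.

By Lemma 2, the class of $w$ is determined by the $\beta_i$ and the $\sim_t$-classes of the $\alpha_i$. Hence $C_2(n;m)\le\mathbf 1^{\mathsf T}M^m\mathbf 1$, where $M$ is the square matrix of order $2t+1$ whose entries are all $1$ except for one diagonal entry $2$. The operator norm of $M$ is at most its Frobenius norm, $\sqrt{(2t+1)^2+3}$. The upper bound follows. ∎

## 4. Proof of Theorem A

**Lower bound.** Let $(p,q)$ attain $\Phi_1(n)$, and take $m=\lfloor p\rfloor<n$. Then $n-m\ge q$, so Lemma 5 gives $H_2(n)\ge p\ln2q=\Phi_1(n)$.

For the inductive step, take $s=p_k(n)$ and $m=\lfloor s\rfloor<n$. By (3) and Lemma 1(b),
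$$H_{k+1}(n)\ge(m+1)\Phi_{k-1}(n-m)\ge s\,\Phi_{k-1}(n-s)=\Phi_k(n).$$

**Upper bound.** We prove by induction on $k\ge2$ that, for all $n\ge0$,
$$(2k+2)\,C_k(n)\le\exp\Phi_{k-1}(n+2k+1),\tag{5}$$
$$(2k+4)(2k+2)\,C_k(n)\le\exp\Phi_{k-1}(n+2k+2).\tag{6}$$

Let $k=2$. For $t=n-m\ge1$, Lemma 5 gives $C_2(n;m)\le(2t+2)^{m+1}$. The choices $q=t+1$ and $q=2$ show that $\exp\Phi_1(n+5)$ is at least $(2t+2)^{m+4}$ and at least $64$. Therefore
$$C_2(n)\,e^{-\Phi_1(n+5)}\le\frac1{64}+\sum_{t\ge1}\frac1{(2t+2)^3}=\frac1{64}+\frac{\zeta(3)-1}8<\frac1{24}.$$
This proves (5). It also proves (6), because $\Phi_1'\ge6/5>\ln2$ on $[5,\infty)$.

For $k\ge3$, inequality (6) follows from (5) and Lemma 1(c), since $\frac65 2^{k-2}\ge\ln(2k+4)$. It remains to deduce (5) for $k+1$ from (5) and (6) for $k$. By (4) and Lemma 1(b),
$$\begin{aligned}(2k+4)\,C_{k+1}(n;m)&\le2^{-m-1}\big[(2k+2)C_k(n-m+1)\big]^m\big[(2k+4)(2k+2)C_k(n-m)\big]\\&\le2^{-m-1}\exp\big((m+1)\Phi_{k-1}(n-m+2k+2)\big)\\&\le2^{-m-1}\exp\Phi_k(n+2k+3).\end{aligned}$$
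Summing over $m$ completes the induction.

**Asymptotics.** By Lemma 1(a), $\Phi_d'/\Phi_d=1/p_d$. So the ratio of the upper bound to the lower bound is at most $\exp((2k+1)/p_{k-1}(n))$. This is $\exp O(k^2/n)$ when $n/k\to\infty$. Both asymptotic formulas now follow from Lemma 1(d). ∎

## 5. Two new recurrences

Suppose that both neighbours $\alpha_{i-1},\alpha_i$ of a core have richness about $r$ over their own $(k-1)$-letter alphabets. The next two propositions show that $\sim_n$ then detects subwords of the core up to length about $n-m-2r$, and no longer ones.

**Proposition 6.** *Let $k\ge3$, $0\le m<n$, $t=n-m$ and $1\le r\le t$. Put $E=\sum_{j<r}C_{k-1}(t;j)$. Then*
$$C_k(n;m)\le\Big[k\,C_{k-2}(t+1-2r)\,\Big(C_{k-1}(t)+k^4\,C_{k-2}(t+1)^2E\Big)\Big]^{m+1}.$$

*Proof.* Call a poor word *good* if its set of letters $B$ has size $k-1$ and its richness over $B$ is at least $r$. Call it *bad* otherwise. Since $1\le r\le t$, this depends only on the $\sim_t$-class of the word. There are at most $kC_{k-1}(t)$ good classes and at most $kE$ bad classes.

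For a word of richness $m$, take its $\alpha\beta$-factorization and record the $\sim_t$-class of each $\alpha_i$. For each $1\le i\le m$, also record the following.

- If $\alpha_{i-1}$ and $\alpha_i$ are both good, record the $\sim_{t+1-2r}$-class of $\gamma_i$. The letters $c_i$ and $b_i$ are already determined, being the unique letters missing from $\alpha_{i-1}$ and $\alpha_i$. So there are at most $C_{k-2}(t+1-2r)$ choices.
- Otherwise record $b_i$, $c_i$ and the $\sim_{t+1}$-class of $\gamma_i$. There are at most $k^2C_{k-2}(t+1)$ choices. Charge this factor to a bad neighbour of $\beta_i$.

Each bad $\alpha_i$ is charged at most twice, so the number of records is at most the stated bound.

Suppose that $w$ and $w'$ have the same record. Transform $w$ into $w'$ by replacing one $\alpha_i$ or $\gamma_i$ at a time. Since $t\ge1$, the words $\alpha_i$ and $\alpha_i'$ have the same letters. Hence all factors $\alpha_{i-1}\beta_i$ and $\beta_i\alpha_i$ are rich in every intermediate word. We check with Lemma 2 that each replacement preserves the $\sim_n$-class.

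The left and right contexts of $\alpha_i$ have richness at least $i$ and $m-i$, and $i+t+(m-i)=n$. This settles the replacement of $\alpha_i$.

A core needs replacing only if $b_i\ne c_i$. Its contexts have richness at least $i-1$ and $m-i$. This suffices when $\gamma_i\sim_{t+1}\gamma_i'$.

In the remaining case both neighbours are good. Let $u$ and $v$ be the left and right contexts of $\gamma_i$. The word $u$ consists of $i-1$ rich factors followed by $\alpha_{i-1}b_i$, which is a word over $A\setminus\{c_i\}$ of richness at least $r$. Every letter $a$ of $\gamma_i\gamma_i'$ belongs to this alphabet, so (2) gives $ua\sim_{i-1+r}u$. Symmetrically, $av\sim_{m-i+r}v$. Lemma 2 applies because
$$(i-1+r)+(t+1-2r)+(m-i+r)=n.\qquad∎$$

**Proposition 7.** *Let $k\ge3$, $0\le m<n$, $t=n-m$ and $0\le r<t$. Put $G=\sum_{j\le r}C_{k-1}(t;j)$. Then*
$$C_k(n)\ge G^{m+1}\,C_{k-2}(t-2r-2k)^m.$$

*Proof.* Write $A=D\cup\{a,b\}$ with $|D|=k-2$, and let the word $\pi$ list each letter of $D$ once. Let $e_0,\dots,e_m$ alternate between $a$ and $b$.

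Over each of $D\cup\{a\}$ and $D\cup\{b\}$, fix representatives of the $G$ classes modulo $\sim_t$ that have richness at most $r$. Over $D$, fix representatives of all classes modulo $\sim_{t-2r-2k}$. Choose any representatives $\alpha_i$ over $A\setminus\{e_i\}$ and $g_i$ over $D$, and form
$$w=\alpha_0\beta_1\alpha_1\cdots\beta_m\alpha_m,\qquad \beta_i=e_i\,\pi\,g_i\,\pi\,e_{i-1}.$$
This is an $\alpha\beta$-factorization. Suppose that two such words satisfy $w\sim_n w'$. Lemma 4 gives $\alpha_i=\alpha_i'$ for all $i$. It remains to show that $g_i=g_i'$.

Fix $i$. Factor $\alpha_{i-1}$ into at most $r$ arches over $A\setminus\{e_{i-1}\}$ and a remainder that misses some letter $f\ne e_{i-1}$. The letter $f$ occurs exactly once in $e_i\pi$. Let $U$ consist of the last letters of these arches, followed by the suffix of $e_i\pi$ that starts at $f$. Then $|U|\le r+k-1$, and the leftmost embedding of $U$ in $\alpha_{i-1}e_i\pi$ ends at the last position.

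Symmetrically, there is a word $V$ with $|V|\le r+k-1$ whose rightmost embedding in $\pi e_{i-1}\alpha_i$ starts at the first position. Consequently, for every word $z$,
$$z\preceq g_i\iff e_0\cdots e_{i-2}\;U\,z\,V\;e_{i+1}\cdots e_m\preceq w.$$
The same equivalence holds for $g_i'$ and $w'$, with the same $U$ and $V$. If $|z|\le t-2r-2k$, the test word on the right has length at most $n$. Thus $g_i\sim_{t-2r-2k}g_i'$, and so $g_i=g_i'$. ∎

To apply these propositions, we need the typical richness of a class.

**Lemma 8.** *Fix $d\ge1$ and $\varepsilon>0$. There is $\delta>0$ such that, for all large $t$,*
$$\sum_{j:\ |j-t/d|>\varepsilon t}C_{d+1}(t;j)\le C_{d+1}(t)^{1-\delta}.$$

*Proof.* Put $f(\mu)=\mu\big(\frac{1-\mu}{d-1}\big)^{d-1}$ if $d\ge2$, and $f(\mu)=\mu$ if $d=1$. Apply (4) together with Theorem A, or with $C_1(s)=s+1$ when $d=1$. Uniformly for $0\le j\le t$, this gives
$$\ln C_{d+1}(t;j)\le(j+1)\big(\ln(d+1)+H_d(t-j+1)\big)\le\big(f(j/t)+o(1)\big)t^d\ln t.$$
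On $[0,1]$, the continuous function $f$ attains its maximum $d^{-d}$ only at $1/d$. Theorem A gives $H_{d+1}(t)\sim d^{-d}t^d\ln t$. Since the sum has at most $t+1$ terms, the lemma follows. ∎

## 6. Proof of Theorem B

The two forms of the estimate for $H_k(n)$ are equivalent by (1). We use induction on $k$.

### The base case $k=2$

For fixed $\theta\ge\frac12$, put $x=n+1+\theta$ and $g(u)=(x-u)\ln2u$. Consider
$$S_\theta=\sum_{t=1}^n(2t+2\theta)^{n-t+1}=\sum_{t=1}^ne^{g(t+\theta)}.$$
The function $g$ attains its maximum $\Phi_1(x)$ at a point $q\sim n/\ln n$, and $-g''(u)=1/u+x/u^2$.

On $[\frac12,x]$ we have $-g''\ge1/x$, so $g(u)\le g(q)-(u-q)^2/(2x)$. Hence $S_\theta=O(\sqrt n)\,e^{g(q)}$.

For $|u-q|\le\sqrt n/\ln n$ we have $-g''(u)=O(\ln^2n/n)$, so $g(u)=g(q)-O(1)$. Hence $S_\theta=\Omega(\sqrt n/\ln n)\,e^{g(q)}$. Together with (1), these bounds give
$$\ln S_\theta=\Phi_1(n+1+\theta)+(\tfrac12+o(1))\ln n=\Phi_1(n+\tfrac32+\theta+o(1)).$$

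Lemma 5 gives $C_2(n)\ge S_{1/2}$. For any fixed $\theta>\frac12$, we have $(2t+1)^2+3\le(2t+2\theta)^2$ for all but finitely many $t$. So Lemma 5 also gives $C_2(n)\le S_\theta+e^{O(n)}$. Letting $\theta$ decrease to $\frac12$ yields $H_2(n)=\Phi_1(n+2+o(1))$.

### The inductive step

Let $k\ge3$ and $d=k-2$, and assume that
$$H_{k-1}(t)=\Phi_d(t+\sigma_{k-1}+o(1)).$$
Put $\tau=\big(\frac{d-2}{d-1}\big)^{d-1}$ for $d\ge2$, and $\tau=0$ for $d=1$. Then $\sigma_k=\sigma_{k-1}+1+\tau$.

For small $\varepsilon>0$, let
$$r_-=\lfloor(1/d-\varepsilon)t\rfloor,\qquad r_+=\lceil(1/d+\varepsilon)t\rceil.$$
Given $\eta>0$, we can fix $\varepsilon<1/(4d)$ such that, for all large $t$,
$$H_{k-2}(t+1-2r_-)\le(\tau+\eta)\Delta_d(t),\qquad H_{k-2}(t-2r_+-2k)\ge(\tau-\eta)\Delta_d(t).\tag{7}$$
Indeed, for $d=1$ both arguments are negative, so both left sides vanish. For $d\ge2$, fixed real $\mu$ and integers $s=\mu t+O(1)$, Theorem A gives
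$$\frac{H_{k-2}(s)}{\Delta_d(t)}\longrightarrow\Big(\frac{d\,\max(\mu,0)}{d-1}\Big)^{d-1}.$$
This limit is continuous in $\mu$ and equals $\tau$ at $\mu=1-2/d$, which proves (7).

**Upper bound.** Apply Proposition 6 with $r=r_-$. Lemma 8 gives $E\le C_{k-1}(t)^{1-\delta}$. Also $H_{k-2}(t+1)=o(H_{k-1}(t))$. So for large $t$,
$$k^4C_{k-2}(t+1)^2E\le C_{k-1}(t).$$
Now use (7), the induction hypothesis, (1) and Lemma 1(b). There is a constant $t_0$ such that, whenever $t=n-m\ge t_0$,
$$\begin{aligned}\ln C_k(n;m)&\le(m+1)\big(H_{k-1}(t)+(\tau+\eta)\Delta_d(t)+\ln2k\big)\\&\le(m+1)\,\Phi_d(t+\sigma_{k-1}+\tau+2\eta)\\&\le\Phi_{d+1}(n+\sigma_k+2\eta).\end{aligned}$$
For $t<t_0$, inequality (4) gives $\ln C_k(n;m)=O(n)$. Summing over $m$ adds at most $\ln(n+1)=o(\Delta_{d+1}(n))$ to the logarithm. Hence $H_k(n)\le\Phi_{d+1}(n+\sigma_k+3\eta)$ for large $n$.

**Lower bound.** We claim that, whenever $m$ and $t=n-m$ are both large,
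$$H_k(n)\ge(m+1)\,\Phi_d(t+\sigma_{k-1}+\tau-2\eta).\tag{8}$$
For $k=3$ we have $\tau=0$, and (8) follows from (3) and the induction hypothesis.

For $k\ge4$, apply Proposition 7 with $r=r_+<t$. Lemma 8 gives $G\ge C_{k-1}(t)/2$. By (7),
$$H_k(n)\ge(m+1)\Big(H_{k-1}(t)-\ln2+\frac m{m+1}(\tau-\eta)\Delta_d(t)\Big).$$
The induction hypothesis and (1) now give (8).

Put $x=n+\sigma_k-2\eta$ and $\psi(s)=s\,\Phi_d(x-s)$. The right side of (8) is $\psi(m+1)$. Let $p=p_{d+1}(x)\sim n/(d+1)$, so that $\psi(p)=\Phi_{d+1}(x)$, and choose $m=\lfloor p\rfloor$. For $s\in[p,p+1]$, both terms of
$$\psi'(s)=\Phi_d(x-s)-s\,\Phi_d'(x-s)$$
are asymptotic to $\Delta_{d+1}(n)$, by Lemma 1(d). Thus $\psi(m+1)=\Phi_{d+1}(x)-o(\Delta_{d+1}(n))$. By (1), $H_k(n)\ge\Phi_{d+1}(n+\sigma_k-3\eta)$ for large $n$.

Since $\eta$ was arbitrary, the induction is complete.

### The formula for $C_3(n)$

Write $t=n-m$. If $t<n/3$, then (4) and Theorem A bound both $C_3(n;m)$ and $(3C_2(t))^{m+1}$ by $\exp((\frac29+o(1))n^2\ln n)$. Since $H_3(n)\sim\frac14n^2\ln n$, these terms contribute $o(C_3(n))$ to either side of the formula.

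Now let $t\ge n/3$. Apply Proposition 6 with $r=\lceil2t/3\rceil$, so that $C_1(t+1-2r)=1$ for large $n$. With Lemma 8, this gives
$$C_3(n;m)\le(3C_2(t))^{m+1}\big(1+81(t+2)^2C_2(t)^{-\delta}\big)^{m+1}.$$

Conversely, there are $3(C_2(t)-2t-1)$ classes modulo $\sim_t$ of words that use exactly two of the three letters. Take any such words $\alpha_0,\dots,\alpha_m$, and let $e_i$ be the letter missing from $\alpha_i$. Set $\beta_i=e_i$ if $e_i=e_{i-1}$, and $\beta_i=e_ie_{i-1}$ otherwise. This is an $\alpha\beta$-factorization, so Lemma 4 gives
$$C_3(n;m)\ge\big(3(C_2(t)-2t-1)\big)^{m+1}.$$

We have $C_2(t)\ge2^t$, because distinct words of length $t$ are inequivalent. Hence both bounds equal $(1+o(1))(3C_2(t))^{m+1}$, uniformly for $t\ge n/3$. This completes the proof of Theorem B. ∎

## 7. Large alphabets

The upper bound below combines the binomial depth bound of Masopust and Thomazo [7] with the idea of scanning a word from both ends, as in Fleischer and Kufleitner [1].

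**Proposition 9.** *For $k\ge2$ and $j,s\ge0$,*
$$H_k(2j+s)\le2\binom{k+j}{j}\big(\ln k+H_k(s)\big).$$

*Proof.* Let $P(k,j)$ be the largest number of $\sim_j$-classes among the prefixes of a single word over $k$ letters. Then $P(0,j)=P(k,0)=1$.

The prefixes of a poor word lie in at most $P(k-1,j)$ classes. For a rich word $xav$ with first arch $xa$, the prefixes of $x$ lie in at most $P(k-1,j)$ classes. By Lemma 2, the class of any longer prefix $xav'$ is determined by the $\sim_{j-1}$-class of $v'$. Hence $P(k,j)\le P(k-1,j)+P(k,j-1)$, and so $P(k,j)\le\binom{k+j}j$.

Read $w$ from left to right, and mark each position at which the $\sim_j$-class of the prefix changes. Do the same from right to left for suffixes. The set of subwords only grows during a scan, so no class is revisited. Thus
$$w=g_0a_1g_1\cdots a_Ng_N,\qquad N\le2\binom{k+j}j-2,$$
where the $a_i$ are the marked letters.

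Fix a shortest representative of each $\sim_s$-class, and let $\bar g_i$ be the representative of the class of $g_i$. Every letter of $\bar g_i$ occurs in $g_i$.

Let $u_i$ be the prefix of $w$ that precedes $g_i$. Since $g_i$ is unmarked, $u_ig_i\sim_ju_i$. It follows that $u_ia\sim_ju_i$ for every letter $a$ of $g_i$, and hence that $u_i\bar g_i\sim_ju_i$. By induction on $i$, replacing any of the gaps by their representatives leaves the $\sim_j$-class of every $u_i$ unchanged. The same holds for the suffixes that follow the gaps.

Lemma 2 therefore applies to each replacement in turn, and gives
$$w\sim_{2j+s}\bar g_0a_1\bar g_1\cdots a_N\bar g_N.$$
The number of words of this form is at most $\sum_Nk^NC_k(s)^{N+1}\le(kC_k(s))^{2\binom{k+j}j}$. ∎

Take $s=0$ and $s=1$, and use $C_k(1)=2^k$ and $k\binom{k+h-1}{h-1}=h\binom{k+h-1}{h}$. This gives
$$H_k(2h)\le2\binom{k+h}h\ln k,\qquad H_k(2h-1)\le3h\binom{k+h-1}h.\tag{9}$$

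For the matching lower bound, we build words in which the position of each free letter can be tested using $h-1$ letters on one side of it and $h$ letters on the other.

**Proposition 10.** *Let $b\ge h\ge1$, $s\ge1$ and $k\ge b+2hs$. Suppose that $R=\big\lfloor s^h/\binom b{h-1}\big\rfloor\ge1$. Then*
$$C_k(2h)\ge R^{2\binom bh}.$$

*Proof.* Call $b$ of the letters *numerals* and denote them by $1,\dots,b$. Call the other letters *markers*.

*Left addresses.* A *slot of type $m$* is a place to be filled with any word whose numerals are at most $m$. Let $T_0(m)$ be a single slot of type $m$. Define templates, similar to the extremal words in [7], by
$$T_j(m)=\prod_{i=1}^m\big(i\cdot T_{j-1}(i-1)\big).$$
For $j\ge1$, the slots of $T_j(m)$ are indexed by the words $i_1\cdots i_j$ with $m\ge i_1>\dots>i_j\ge1$. We call this word the *address* of the slot, and the slot has type $i_j-1$. The slot of $T_0(m)$ has the empty address. Thus $T_j(m)$ has $\binom mj$ slots, and their types sum to $\binom m{j+1}$.

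However the slots are filled, the leftmost embedding of an address ends immediately before its slot. This follows by induction on $j$, since the displayed occurrence of $i$ in the product is the first occurrence of $i$.

*Right addresses.* Take disjoint sets $D_1,\dots,D_h$ of $s$ markers each. Let $V_0$ be empty, and let $V_j=\prod_{a\in D_j}(V_{j-1}a)$, with the product in any fixed order. Call the $s^h$ positions of $V_h$ that carry letters of $D_1$ *anchors*. By induction on $h$, each anchor is the starting position of the rightmost embedding of a word in $D_1D_2\cdots D_h$. We call this word the address of the anchor. Inserting numerals does not affect this property.

*The first half of the word.* Cut $V_h$ into $\binom b{h-1}$ consecutive pieces, each containing at least $R$ anchors. Put the pieces, in order, into the slots of $T_{h-1}(b)$.

For each slot, of type $m$ say, and each numeral $i\le m$, choose one of the first $R$ anchors in that slot and insert $i$ just before it. Numerals assigned to the same anchor are written in increasing order. There are $R^{\binom bh}$ ways to make these choices. Let $u$ be the resulting word.

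Let $x$ be the address of a slot of type $m$, let $i\le m$, and let $y$ be the address of an anchor in that slot. Then $x\,i\,y\preceq u$ exactly when the copy of $i$ in that slot precedes the anchor. These test words have length $(h-1)+1+h=2h$, and together they determine all the choices.

*The second half.* Build another such word with the same numerals and $hs$ new markers, and let $v$ be its reversal. Every test word for $u$ ends in a marker absent from $v$, so it embeds in $uv$ exactly when it embeds in $u$. The symmetric statement holds for the reversed test words for $v$. Hence the $R^{2\binom bh}$ words $uv$ are pairwise inequivalent modulo $\sim_{2h}$. ∎

**Proof of Theorem C.** The upper bound is (9). For the lower bound, apply Proposition 10 with $s=\lfloor k/\ln k\rfloor$ and $b=k-2hs$. Then
$$\ln R=\ln k-O(\ln\ln k),\qquad \binom bh=\Big(1-O\Big(\frac1{\ln k}\Big)\Big)\frac{k^h}{h!}.\qquad∎$$

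**Proof of Theorem D.** Suppose first that $h\ge k$. Then $\nu=k-1$ and $n\ge2k-1$. Theorem A, with $q=n/2$ in the lower bound, gives
$$\Big(\frac n{2\nu}\Big)^\nu\ln n\le H_k(n)\le\Big(\frac{3n}\nu\Big)^\nu\ln6n.$$
Since $n\le n+k\le2n$, this suffices.

Suppose now that $h<k$. Then $\nu=h$ and $k\le n+k\le3k$. The upper bound follows from (9) and $\binom{k+h}h\le(2ek/h)^h$.

For the lower bound we use a reduction from [6], in the form
$$C_{k+\ell}(n+2)\ge C_k(n)^{\ell+1}.$$
To prove it, take new letters $a_1,\dots,a_\ell$. Then $z\preceq x_i$ exactly when $a_iza_{i+1}\preceq x_0a_1x_1\cdots a_\ell x_\ell$, where $a_0$ and $a_{\ell+1}$ are read as empty.

Apply the reduction $h-1$ times with $\ell=\lfloor k/h\rfloor$. This leaves $k'=k-(h-1)\ell\ge k/h$ letters. We have $C_{k'}(1)=2^{k'}$. Distinct permutations of the alphabet are $\sim_2$-inequivalent, and $(k'!)^2\ge (k')^{k'}$. So
$$C_{k'}(2)\ge\max(k'!,2^{k'})\ge(2k')^{k'/3}.$$
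Therefore
$$H_k(2h-1)\ge\Big(\frac kh\Big)^h\ln2,\qquad H_k(2h)\ge\frac13\Big(\frac kh\Big)^h\ln\frac{2k}h\ge\frac1{3h}\Big(\frac kh\Big)^h\ln2k.$$
The last step uses $(2k/h)^h\ge2^{h-1}\cdot2k/h\ge2k$. Constant factors and factors of $h$ are absorbed into $K^\nu$. ∎

## 8. Open problems

Two questions remain open. The first is the leading constant of $H_k(n)$ for fixed odd $n\ge3$ and $k\to\infty$. The second is the exact exponential growth rate of $H_k(n)$ when $k$ and $n$ grow proportionally, where Theorem D leaves a factor $e^{O(n)}$.
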